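# A short proof that the strong chromatic index is at most 1.6Δ²

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, computer-free proof that every graph of sufficiently large maximum degree $\Delta$ has a strong edge colouring with at most $1.6\Delta^2$ colours. This implies Wang's bound $1.6388\Delta^2$. The proof simplifies the star forest method of Luo, Yu and Zhou and of Wang. It uses one counting lemma, one telescoping sum, the Chernoff bound, and a single application of the local lemma.

## 1. Introduction

Graphs are finite and simple. Two distinct edges *conflict* if they share an end or are joined by an edge. Thus an edge $f\ne ab$ conflicts with the edge $ab$ exactly when $f$ has an end in $N(a)\cup N(b)$, a set that contains $a$ and $b$. The *strong chromatic index* $\chi'_s(G)$ is the least number of colours in an edge colouring of $G$ in which conflicting edges get different colours.

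**Theorem 1.** *For every $\eta>0$, every graph $G$ of sufficiently large maximum degree $\Delta$ satisfies $\chi'_s(G)\le(\frac32+\eta)\Delta^2$. In particular, for sufficiently large $\Delta$,*
$$\chi'_s(G)\le 1.6\,\Delta^2<1.6388\,\Delta^2 .$$

### Previous results

Greedy colouring gives $\chi'_s(G)\le 2\Delta^2$. Erdős and Nešetřil conjectured the bound $\frac54\Delta^2$ (see [5]). For large $\Delta$, the coefficient has been lowered as follows.

| Coefficient | Authors |
|---|---|
| 1.998 | Molloy and Reed [12] |
| 1.93 | Bruhn and Joos [3] |
| 1.835 | Bonamy, Perrett and Postle [2] |
| 1.772 | Hurley, de Joannis de Verclos and Kang [6] |
| 1.73 | Davey, Hurley, de Joannis de Verclos, Kang and Volec [4] |
| 1.6388 | Wang [13] |
| 1.333168 | Wang [14] |

The proof of $1.6388$ in [13] uses computer-checked flag algebra certificates and a colouring procedure with 487 phases. According to [9], a preprint of Kang [8], which I have not seen, reports the coefficient $1.5924$ for list colouring. For bipartite graphs, Luo, Yu and Zhou [11] obtained $1+o(1)$ using randomly ordered star forests.

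The simplest earlier proof of the $1.6388$ bound that I know is in Section 2 of [14]. It extends the star forest method to all graphs and gives $\frac43+o(1)$.

### What is new

The contribution is a simpler proof; the best constant remains that of [14]. From [11] we take the idea of distributing the edges at random among ordered star forests and colouring each forest greedily with its own palette. From [14] we take the greedy removal of stars and the use of a range of palette sizes. We replace the technical steps of [14, Section 2] as follows.

1. **No localisation argument.** The process in [14] runs on exponential clocks and has unbounded range of dependence. It is made local by a time cut-off, a count of long decreasing paths, and the removal of edges near such paths. Our process consists of a constant number of rounds of coin tosses, in the style of Luby's algorithm [10], so it is local by definition.

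2. **A telescoping sum for the main estimate.** The proof in [14] passes to a regular supergraph, orders each star at random, couples the process with one on a smaller graph, and integrates a survival function. We need none of these steps. We compare an edge's gain in one round with its chance of being deleted in that round, and sum over the rounds.

3. **One application of the local lemma.** Both [11] and [14] apply it once to fix the forests and again to distribute the edges. Here each edge draws a ticket independently of the forests, which leaves one experiment with one bad event per edge.

Section 2 is the whole proof. Section 3, which is not needed for Theorem 1, shows that a small addition recovers $\frac43+o(1)$.

### Tools

We use only the following two standard facts.

**Chernoff bound** [7, Chapter 2]. Let $X$ be a sum of independent indicator variables with $\mathbb E X=\mu$, and let $0<\varepsilon<1$. Each of the events $X\le(1-\varepsilon)\mu$ and $X\ge(1+\varepsilon)\mu$ has probability at most $\exp(-\varepsilon^2\mu/3)$.

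**Lovász local lemma** [1, Corollary 5.1.2]. Consider finitely many events, each determined by some members of a family of independent random variables. Suppose that each event has probability at most $q$ and shares variables with at most $D$ others. If $3q(D+1)\le1$, then with positive probability none of the events occurs.

## 2. Proof of Theorem 1

Here is the idea. Repeatedly choose a random vertex, record its star, and delete all vertices of that star. Give each recorded edge a credit equal to the current degree of its leaf. An edge $uv$ is deleted by at most $d(u)+d(v)$ choices of the vertex, while the two choices $u$ and $v$ give it total credit $d(v)+d(u)$. So its expected credit is at least $1$. Each unit of credit also rules out one conflict with an earlier recorded edge. We now do this with many stars at a time.

Fix $0<\varepsilon\le\frac1{100}$ and let $\Delta$ be large in terms of $\varepsilon$. Put
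$$p=\varepsilon/\Delta,\qquad R=\lceil\varepsilon^{-2}\rceil,\qquad I=\{k\in\mathbb Z:\ \Delta\le k\le(2+\varepsilon)\Delta\}.$$

### 2.1 Picking stars

A *run* consists of $R$ rounds and starts from $G_1=G$. In round $t$, every vertex of $G$ independently tosses a coin that shows heads with probability $p$. The vertices of $G_t$ that get heads are *marked* in this round. Deleting the marked vertices and their neighbours from $G_t$ gives the induced subgraph $G_{t+1}$. We write $N_t$ and $d_t$ for neighbourhoods and degrees in $G_t$.

An edge $ab$ of $G_t$ is *picked* in round $t$, with *centre* $a$ and *leaf* $b$, if $a$ is marked and no other vertex of $N_t(a)\cup N_t(b)$ is marked. Its *credit* $c(ab)$ is the size of the set
$$C(ab)=\{x\in N_t(b):\ \text{no vertex of }N_t(x)\setminus\{a\}\text{ is marked in round }t\}.$$
Its *rivals* are the edges that conflict with it in $G$ and are picked in round $t$ or earlier.

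A leaf has exactly one marked neighbour in its round and is then deleted. Hence an edge is picked at most once, and distinct picked edges have distinct leaves.

**Lemma 2.** *A picked edge $e$ has fewer than $2\Delta-c(e)$ rivals.*

*Proof.* Let $e=ab$ be picked in round $t$ with centre $a$, and let $a'b'$ be a rival with centre $a'$. If $a'=a$, then $b'\in N(a)$.

Suppose that $a'\ne a$. The vertices of $\{a,b\}\cup C(e)$ all lie in $G_t$, so they had no marked neighbour before round $t$. In round $t$ they have no marked neighbour other than $a$. Hence none of them is adjacent to $a'$. It follows that $b'\notin C(e)$ and, since $a'b'$ conflicts with $ab$, that $b'\in N(a)\cup N(b)$.

So the leaves of $e$ and of its rivals are distinct elements of $N(a)\cup(N(b)\setminus C(e))$. This set has at most $2\Delta-c(e)$ elements. ∎

**Lemma 3.** *For every edge $e$ of $G$,*
$$\sum_{k\in I}\mathbb P(e\text{ is picked and has fewer than }k\text{ rivals})\ \ge\ 1-3\varepsilon .$$

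*Proof.* Let $Z_t=c(e)+\varepsilon\Delta$ if $e$ is picked in round $t$, and let $Z_t=0$ otherwise. If $e$ is picked, then $c(e)\le\Delta$, so at least $c(e)+\varepsilon\Delta$ values $k\in I$ satisfy $k\ge2\Delta-c(e)$. By Lemma 2, the sum in the statement is at least $\sum_{t=1}^R\mathbb E Z_t$.

Write $e=uv$. Condition on the coins of the first $t-1$ rounds, and suppose that $e$ is an edge of $G_t$. For any set $Y$ of at most $3\Delta$ vertices, the probability that round $t$ marks $u$ and no vertex of $Y\setminus\{u\}$ is at least $p(1-3\Delta p)=p(1-3\varepsilon)$. So each of the following events has probability at least $p(1-3\varepsilon)$:

- $e$ is picked in round $t$ with centre $u$. Take $Y=N_t(u)\cup N_t(v)$.
- For a given $x\in N_t(v)$, the edge $e$ is picked in round $t$ with centre $u$, and $x\in C(e)$. Take $Y=N_t(u)\cup N_t(v)\cup N_t(x)$.

The same holds with $u$ and $v$ exchanged. The conditional expectation of $Z_t$ is therefore at least
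$$(1-3\varepsilon)\,p\,\bigl(d_t(u)+d_t(v)+2\varepsilon\Delta\bigr).\tag{1}$$
On the other hand, $e$ is deleted in round $t$ only if a vertex of $N_t(u)\cup N_t(v)$ is marked. This has conditional probability at most $p\,(d_t(u)+d_t(v))$.

Let $s_t=\mathbb P(e\in E(G_t))$, so that $1=s_1\ge s_2\ge\dots\ge s_{R+1}$. Comparing the last two bounds and averaging over the first $t-1$ rounds gives
$$\mathbb E Z_t\ \ge\ (1-3\varepsilon)\bigl(s_t-s_{t+1}+\varepsilon^2s_t\bigr).\tag{2}$$
Since $R\varepsilon^2\ge1$, we conclude that
$$\sum_{t=1}^R\mathbb E Z_t\ \ge\ (1-3\varepsilon)\bigl(1-s_{R+1}+R\varepsilon^2s_{R+1}\bigr)\ \ge\ 1-3\varepsilon.\qquad ∎$$

### 2.2 Distributing the edges

Let $n=\lfloor\sqrt\Delta\rfloor$ and $m=\lceil(1-4\varepsilon)n\rceil$. For each $k\in I$, perform $n$ runs on $G$, and call $k$ their *capacity*. All these runs are independent, and we list them in a fixed order. A run of capacity $k$ *accepts* an edge if, in that run, the edge is picked and has fewer than $k$ rivals.

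Independently, each edge $e$ draws a uniformly random *ticket* $j(e)\in\{1,\dots,m\}$. It is *sent* to the $j(e)$-th run that accepts it, if there is one. Call $e$ *bad* if

- **(a)** fewer than $m$ runs accept $e$, or
- **(b)** $e$ is sent to a run, of capacity $k$ say, and at least $(1+\varepsilon)k/m$ of its rivals in that run are sent there too.

We show that with positive probability no edge is bad.

*Probability of (a).* The number of runs accepting $e$ is a sum of independent indicators. By Lemma 3 its mean $\mu$ is at least $(1-3\varepsilon)n$. If (a) holds, this number is less than $(1-4\varepsilon)n\le(1-\varepsilon)\mu$. By the Chernoff bound, (a) has probability at most $\exp(-\varepsilon^2n/4)$.

*Probability of (b).* Condition on all the coins and on $j(e)$, and suppose that $e$ is sent to a run of capacity $k$. It has fewer than $k$ rivals there. Their tickets are independent, and each rival is sent to this run with probability at most $1/m$. So the number sent there is stochastically dominated by a binomial variable with parameters $k$ and $1/m$. Its mean is $k/m\ge\Delta/n\ge n$. Hence (b) also has probability at most $\exp(-\varepsilon^2n/4)$.

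*Dependence.* By induction on $t$, the coins within distance $t-1$ of a vertex determine whether it lies in $G_t$ and whether it is marked in round $t$. So the coins within distance $R$ of an edge determine whether and when it is picked. Those within distance $R+2$ determine its rivals and the runs that accept it. Thus the event that $e$ is bad is determined by the coins and tickets within distance $R+4$ of $e$. It shares variables only with the corresponding events for edges within distance $2R+8$ of $e$, and there are at most $4\Delta^{2R+9}$ of these.

Since $\varepsilon$ and $R$ are constants, for large $\Delta$ we have
$$3\cdot2\exp(-\varepsilon^2n/4)\cdot(4\Delta^{2R+9}+1)\le1.$$
By the local lemma, there is an outcome with no bad edge. Fix such an outcome.

### 2.3 Colouring

As (a) never holds, every edge is sent to exactly one run. Give each run of capacity $k$ its own palette of $\lceil(1+\varepsilon)k/m\rceil$ colours. Colour the edges sent to that run greedily, in order of the rounds in which they were picked, breaking ties arbitrarily. When we reach $e$, every conflicting edge already coloured from this palette is a rival of $e$. As (b) does not hold, a colour is available.

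This gives a strong edge colouring of $G$. The number of colours is at most
$$n\sum_{k\in I}\Bigl(\frac{(1+\varepsilon)k}{m}+1\Bigr)\ \le\ \frac{1+\varepsilon}{1-4\varepsilon}\cdot\frac{(2+\varepsilon)^2-1}{2}\,\Delta^2+O(\Delta^{3/2}).$$
The coefficient of $\Delta^2$ tends to $\frac32$ as $\varepsilon\to0$. For $\varepsilon=\frac1{100}$ it equals $3.070501/1.92<1.6$. This proves Theorem 1. ∎

## 3. Recovering the coefficient 4/3

So far we have allowed for every edge of a star being coloured last in that star. Ordering the leaves at random, as in [14], removes this waste.

In each run, give the vertices independent uniform labels in $[0,1]$. Order the picked edges by round, and within a round by the labels of their leaves. Count only earlier edges as rivals, and use this order in the greedy colouring. Add to $c(e)$ the number of later picked edges with the same centre as $e$. Take $I=\{1,\dots,\lfloor(2+\varepsilon)\Delta\rfloor\}$.

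Lemma 2 still holds, because the leaves of these later edges lie in $N(a)$ and are not leaves of $e$ or of its rivals. Since $c(e)<2\Delta$, there are again at least $c(e)+\varepsilon\Delta$ values $k\in I$ with $k\ge2\Delta-c(e)$.

In the proof of Lemma 3, let $x\in N_t(u)\setminus\{v\}$. With conditional probability at least $\frac12p(1-3\varepsilon)$, both $uv$ and $ux$ are picked in round $t$ with centre $u$, and $ux$ comes later. The same holds with $u$ and $v$ exchanged. So (1) improves to
$$(1-3\varepsilon)\,p\,\Bigl(\tfrac32\bigl(d_t(u)+d_t(v)\bigr)-1+2\varepsilon\Delta\Bigr).$$
Once $\varepsilon\Delta\ge2$, the right-hand sides of (2) and of Lemma 3 can therefore be multiplied by $\frac32$.

Now take $m=\lceil\frac32(1-4\varepsilon)n\rceil$. In (b), in the binomial comparison and in the palette sizes, replace $k$ by $k'=\max\{k,\lceil\varepsilon\Delta\rceil\}$. Then $k'/m\ge\varepsilon n/2$, so (a) and (b) each have probability at most $\exp(-\varepsilon^3n/6)$. The dependence bound is unchanged, so the local lemma applies as before. The number of colours is at most
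$$\frac23\cdot\frac{1+\varepsilon}{1-4\varepsilon}\sum_{k\in I}k'+O(\Delta^{3/2})=\Bigl(\frac43+O(\varepsilon)\Bigr)\Delta^2 .$$
This is the bound $\chi'_s(G)\le(\frac43+o(1))\Delta^2$ of [14, Section 2].

## References

1. N. Alon and J. H. Spencer, *The Probabilistic Method*, 4th ed., Wiley, 2016.
2. M. Bonamy, T. Perrett and L. Postle, Colouring graphs with sparse neighbourhoods: bounds and applications, *J. Combin. Theory Ser. B* 155 (2022), 278–317.
3. H. Bruhn and F. Joos, A stronger bound for the strong chromatic index, *Combin. Probab. Comput.* 27 (2018), 21–43.
4. E. Davey, E. Hurley, R. de Joannis de Verclos, R. J. Kang and J. Volec, Strong edge-colouring via local flag algebras, arXiv:2607.17421 (2026).
5. P. Erdős, Problems and results in combinatorial analysis and graph theory, *Discrete Math.* 72 (1988), 81–92.
6. E. Hurley, R. de Joannis de Verclos and R. J. Kang, An improved procedure for colouring graphs of bounded local density, *Adv. Comb.* 2022:7.
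7. S. Janson, T. Łuczak and A. Ruciński, *Random Graphs*, Wiley, 2000.
8. R. J. Kang, Halfway to the Erdős–Nešetřil conjecture?, preprint, aiXiv:2611.02965 (2026), as cited in [9].
9. X. Lu and Y.-D. Feng, Strong edge-colouring of graphs with forbidden induced stars, arXiv:2612.09037 (2026).
10. M. Luby, A simple parallel algorithm for the maximal independent set problem, *SIAM J. Comput.* 15 (1986), 1036–1053.
11. R. Luo, G. Yu and X. Zhou, The Brualdi–Quinn conjecture on strong edge-coloring holds fractionally and asymptotically, arXiv:2611.10883 (2026).
12. M. Molloy and B. Reed, A bound on the strong chromatic index of a graph, *J. Combin. Theory Ser. B* 69 (1997), 103–109.
13. R. Wang, An improved bound on the strong chromatic index via local flag algebras, arXiv:2611.22031 (2026).
14. R. Wang, Strong edge coloring via random star forests, arXiv:2612.02357 (2026).
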